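\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\op}{{\rm op}}
\newcommand{\RH}{H_{\mathbb{R}}}
\newcommand{\RK}{K_{\mathbb{R}}}
\newcommand{\minotimes}{\otimes_{{\rm min}}}
\newcommand{\algotimes}{\otimes_{{\rm alg}}}
\newcommand{\wto}{\rightharpoonup}

\title[Non-isomorphism of $q$-Gaussian C$^\ast$-algebras by weak limits]{A short proof of the non-isomorphism theorem for $q$-Gaussian C$^\ast$-algebras in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
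Let $\RH$ be an infinite dimensional real Hilbert space and let $0<|q|<1$. Borst, Caspers, Klisse and Wasilewski proved that the Akemann-Ostrand property fails for the $q$-Gaussian C$^\ast$-algebra $A_q(\RH)$, and deduced that $A_q(\RH)\not\simeq A_0(\RH)$. We obtain this from four weak limits, which follow from the $q$-commutation relations and the Cauchy-Schwarz inequality. Neither a Khintchine inequality nor uniqueness of the trace is used. The argument also shows that every $\ast$-homomorphism from $A_q(\RH)$ to $A_0(\RH)$, or to any $A_{q'}(\mathbb{R}^d)$, is zero.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-Gaussian variables of Bo\.{z}ejko and Speicher \cite{BS} deform Voiculescu's free semicircular systems, which correspond to $q=0$. For a real Hilbert space $\RH$ and $-1<q<1$ they generate a C$^\ast$-algebra $A_q(\RH)$ and a von Neumann algebra $M_q(\RH)$. Guionnet and Shlyakhtenko \cite{GS} showed that for finite dimensional $\RH$ these algebras do not depend on $q$ near $0$. Nelson and Zeng \cite[Questions 1.1 and 1.2]{NZ} asked what happens in infinite dimension.

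The C$^\ast$-algebraic question was settled by Borst, Caspers, Klisse and Wasilewski \cite[Theorems 3.3 and 4.4, Remark 4.5]{BCKW}. For $\dim(\RH)=\infty$ and $q\neq0$ they proved:
\begin{enumerate}
\item[(I)] $M_q(\RH)$ fails the Akemann-Ostrand property (AO) with respect to $A_q(\RH)$;
\item[(II)] $A_q(\RH)$ is isomorphic neither to $A_0(\RH)$ nor to any $A_{q'}(\mathbb{R}^d)$, $-1<q'<1$.
\end{enumerate}
Caspers \cite{Caspers} then separated $M_q(\RH)$ from $M_0(\RH)$, and Ding and Yang \cite{DY} recently proved that $M_q(\RH)$ determines $q$. This note gives a simpler proof of (I) and (II).

The proof of (I) in \cite{BCKW}, which is reused in \cite{Caspers}, applies Nou's Khintchine inequality \cite{Nou} to Wick operators of large degree. Two more ingredients lead to (II). One is uniqueness of the trace on $A_q(\RH)$, obtained from a Haagerup type inequality, which makes an isomorphism extend to the von Neumann algebras. The other is AO for the algebras being compared with $A_q(\RH)$. This is quoted from \cite{Shl,Hou,CIW}, and for general $q'$ it is deduced from Kuzmin's theorem \cite{Kuz}.

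\vspace{0.3cm}

Our proof uses only the generators $s_j=l_j+l_j^\ast$. The sums $\sum_j l_jl_j^\ast$ are bounded, so any bounded sequence whose $j$-th term begins with $l_j$ or ends with $l_j^\ast$ tends to zero under every state. This gives
\[
s_j\to0,\qquad s_j^2\to1,\qquad s_js_is_j\to qs_i,\qquad s_j\otimes s_j^{\op}\to0
\]
in the weak topology of the Banach spaces $A_q(\RH)$ and $A_q(\RH)\minotimes A_q(\RH)^{\op}$. Under AO the first three limits produce a bounded functional whose values on $s_i\otimes s_i^{\op}$ tend to $q$, and this contradicts the fourth. Such limits survive every $\ast$-homomorphism, so the same argument gives (II), with no need to identify a trace. This is Section \ref{Sect=AO}. In Section \ref{Sect=NonIso} we also replace the quoted AO results by one direct argument, which covers all cases and avoids nuclearity. A reader who is content to quote those results can pass from Section \ref{Sect=AO} straight to Theorem \ref{Thm=NonIso}.

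Several ideas are borrowed. Testing AO on vectors orthogonal to the variables in use comes from \cite{BCKW}. Averages of $s_jxs_j$ were studied in the proof of \cite[Theorem 2.10]{BKS} and in \cite[Lemma 4.2]{BCKW}. The closest earlier computation is \cite[Lemma 2.1]{DY}, where the same bound on $\sum_jl_jl_j^\ast$ is used to find the norm limit of $\frac1n\sum_{j\le n}s_js_j^{\op}$; see Remark \ref{Rmk=Quant}. Section \ref{Sect=NonIso} combines Shlyakhtenko's use of commutation modulo compact operators \cite{Shl}, the factorization behind the inequalities of Bo\.{z}ejko \cite{Boz} and Nou \cite{Nou}, and the power trick familiar from Cowling, Haagerup and Howe \cite{CHH}.

\section{Preliminaries}

\subsection{Operator algebras}
Inner products are linear in the first variable, and $\cB$ and $\cK$ stand for bounded and compact operators. A tracial von Neumann algebra $(M,\tau)$ is one with a faithful normal tracial state. We write $\widehat{x}$ for the image of $x\in M$ in $L_2(M)$. Further, $J\widehat{x}=\widehat{x^\ast}$, and $x^{\op}=Jx^\ast J$ is right multiplication by $x$.

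In a C$^\ast$-algebra, $x_j\wto x$ means that $\omega(x_j)\to\omega(x)$ for \emph{every} bounded functional $\omega$. It suffices to test states. By the Hahn-Banach theorem the notion does not change on passing to a larger C$^\ast$-algebra. Bounded linear maps preserve these limits.

\subsection{$q$-Gaussians}
We recall the construction from \cite{BS,BKS}. Let $-1<q<1$ and let $H$ be the complexification of $\RH$. The operator
\[
P^n(f_1\otimes\dots\otimes f_n)=\sum_{\sigma\in S_n}q^{{\rm inv}(\sigma)}f_{\sigma(1)}\otimes\dots\otimes f_{\sigma(n)}
\]
on $H^{\otimes n}$ is positive and invertible; here ${\rm inv}$ counts inversions. Let $H_q^{\otimes n}$ be $H^{\otimes n}$ with the inner product $\langle\xi,\eta\rangle_q=\langle P^n\xi,\eta\rangle$, and let $F=\bigoplus_{n\ge0}H_q^{\otimes n}$, where $H_q^{\otimes0}=\mathbb{C}\Omega$. For an algebraic tensor $\xi$ the creation operator $l(\xi)\eta=\xi\otimes\eta$ is bounded on $F$, and $l(\Omega)=1$. For $f,g\in H$,
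\begin{equation}\label{Eqn=Relation}
l(f)^\ast\Omega=0,\qquad l(f)^\ast l(g)=\langle g,f\rangle1+q\,l(g)l(f)^\ast.
\end{equation}
The operators $s(f)=l(f)+l(f)^\ast$, $f\in\RH$, generate the unital $\ast$-algebra $\cA_q(\RH)$, the C$^\ast$-algebra $A_q(\RH)$ and the von Neumann algebra $M_q(\RH)$. The vector $\Omega$ is cyclic, separating and tracial for $M_q(\RH)$. Thus $L_2(M_q(\RH))=F$, and $J$ conjugates the factors of a tensor and reverses their order.

The following is needed only in Section \ref{Sect=NonIso}. For an algebraic tensor $\xi$, let $W(\xi)$ be the element of $\cA_q(\RH)$ with $W(\xi)\Omega=\xi$. The Wick formula \cite[Proposition 2.7]{BKS} reads
\begin{equation}\label{Eqn=Wick}
W(f_1\otimes\dots\otimes f_n)=\sum_{I\subseteq\{1,\dots,n\}}q^{i(I)}\,l(f_I)\,l(Jf_{I^c})^\ast.
\end{equation}
Here $f_I$ is the tensor product of the $f_j$, $j\in I$, in increasing order, $f_\emptyset=\Omega$, and $i(I)=\#\{(j,k)\in I\times I^c\mid j>k\}$.

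\section{Main theorem: an obstruction to the Akemann-Ostrand property}\label{Sect=AO}

\subsection{A criterion by weak limits}

\begin{dfn}\label{Dfn=AO}
Let $(M,\tau)$ be a tracial von Neumann algebra and $B\subseteq M$ a $\sigma$-weakly dense unital C$^\ast$-subalgebra. Then $M$ has \emph{AO with respect to} $B$ if the $\ast$-homomorphism
\[
\theta:B\algotimes B^{\op}\to\cB(L_2(M))/\cK(L_2(M)),\qquad a\otimes b^{\op}\mapsto ab^{\op}+\cK(L_2(M)),
\]
is bounded for the minimal tensor norm.
\end{dfn}

Usually $B$ is also required to be locally reflexive. Omitting this only strengthens the theorems below.

\begin{thm}\label{Thm=Criterion}
Let $A$ be a unital C$^\ast$-algebra and let $q\neq0$. Suppose that self-adjoint elements $s_1,s_2,\ldots\in A$ satisfy, as $j\to\infty$,
\begin{enumerate}
\item[(a)] $s_j\wto0$;
\item[(b)] $s_j^2\wto1$;
\item[(c)] $s_js_is_j\wto qs_i$ for each $i$;
\item[(d)] $s_j\otimes s_j^{\op}\wto0$ in $A\minotimes A^{\op}$.
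\end{enumerate}
If $(M,\tau)$ has AO with respect to $B$, then every $\ast$-homomorphism $\pi:A\to B$ is zero.
\end{thm}

\begin{proof}
Put $t_j=\pi(s_j)$ and fix a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$. By (a) the vectors $\widehat{t_j}\in L_2(M)$ tend weakly to $0$. Hence $T\mapsto\lim_{j\to\mathcal{U}}\langle T\widehat{t_j},\widehat{t_j}\rangle$ is a bounded functional on $\cB(L_2(M))$ that vanishes on compact operators. Composing it with $\theta\circ(\pi\otimes\pi^{\op})$ gives, by AO, a bounded functional $\varphi$ on $A\minotimes A^{\op}$. By (c),
\[
\varphi(s_i\otimes s_i^{\op})=\lim_{j\to\mathcal{U}}\tau(t_jt_it_jt_i)=q\,\tau(t_i^2).
\]
Let $i\to\infty$. The left side tends to $0$ by (d), and the right side tends to $q\,\tau(\pi(1))$ by (b). As $\tau$ is faithful, $\pi(1)=0$.
\end{proof}

\subsection{Application to $q$-Gaussians}
Let $\dim(\RH)=\infty$. Choose an orthonormal sequence $(e_j)$ in $\RH$ and put $l_j=l(e_j)$ and $s_j=l_j+l_j^\ast$. The next bound is well known (see \cite[Lemma 2.1]{Hiai}), and it follows directly from \eqref{Eqn=Relation}.

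\begin{lem}\label{Lem=Row}
For every $n$ we have $\Vert\sum_{j=1}^nl_jl_j^\ast\Vert\le(1-|q|)^{-1}$.
\end{lem}

\begin{proof}
The left side, say $\rho$, is the squared norm of the row $(l_1,\dots,l_n)$. For $\xi_1,\dots,\xi_n\in F$, relation \eqref{Eqn=Relation} gives
\[
\Big\Vert\sum_jl_j\xi_j\Big\Vert^2=\sum_j\Vert\xi_j\Vert^2+q\sum_{i,j}\langle l_i^\ast\xi_j,l_j^\ast\xi_i\rangle_q.
\]
By Cauchy-Schwarz the last sum has modulus at most $\sum_{i,j}\Vert l_i^\ast\xi_j\Vert^2\le\rho\sum_j\Vert\xi_j\Vert^2$. So $\rho\le1+|q|\rho$.
\end{proof}

\begin{thm}\label{Thm=Main}
Let $\dim(\RH)=\infty$ and $0<|q|<1$. If a tracial von Neumann algebra has AO with respect to $B$, then every $\ast$-homomorphism $A_q(\RH)\to B$ is zero. In particular, AO fails for $M_q(\RH)$ with respect to $A_q(\RH)$.
\end{thm}

\begin{proof}
We check (a)--(d) of Theorem \ref{Thm=Criterion}. Let $\omega$ be a state on $\cB(F)$ and let $(b_j)$ be a bounded sequence in $\cB(F)$. By Lemma \ref{Lem=Row} the series $\sum_j\omega(l_jl_j^\ast)$ converges, so
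\[
|\omega(l_jb_j)|^2\le\omega(l_jl_j^\ast)\Vert b_j\Vert^2\to0.
\]
From this and its adjoint we get, for all bounded sequences $(b_j)$,
\begin{equation}\label{Eqn=Null}
l_jb_j\wto0,\qquad b_jl_j^\ast\wto0.
\end{equation}
This proves (a). The same reasoning applies to $l_j\otimes1$ in $\cB(F\otimes F)$. It proves (d), because
\[
s_j\otimes s_j^{\op}=(l_j\otimes1)(1\otimes s_j^{\op})+(1\otimes s_j^{\op})(l_j^\ast\otimes1).
\]
Next, \eqref{Eqn=Null} shows that for fixed $x\in\cB(F)$,
\[
s_jxs_j-l_j^\ast xl_j=l_jxs_j+l_j^\ast xl_j^\ast\wto0.
\]
Taking $x=1$ gives (b), since $l_j^\ast l_j=1+ql_jl_j^\ast\wto1$. Taking $x=s_i$ gives (c), since for $j>i$ relation \eqref{Eqn=Relation} yields
\[
l_j^\ast s_il_j=q\,l_i(l_j^\ast l_j)+q\,(l_j^\ast l_j)l_i^\ast\wto qs_i.
\]
For the last assertion apply the first to the identity map of $A_q(\RH)$.
\end{proof}

\begin{rmk}\label{Rmk=Quant}
For the identity map the argument has an explicit form. Let $x_n=\sum_{i\le n}s_i\otimes s_i^{\op}$. For $j\ne i$ we have $\langle s_is_i^{\op}e_j,e_j\rangle_q=\langle e_j\otimes e_i,e_i\otimes e_j\rangle_q=q$. Together with Lemma \ref{Lem=Row} this gives
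\[
\Vert\theta(x_n)\Vert\ge|q|\,n,\qquad
\Vert x_n\Vert_{\min}\le2\Big\Vert\sum_{i\le n}l_il_i^\ast\Big\Vert^{1/2}\Big\Vert\sum_{i\le n}s_i^2\Big\Vert^{1/2}\le\frac{4\sqrt n}{1-|q|}.
\]
The linear growth of $\Vert\theta(x_n)\Vert$ can also be read off from \cite[Lemma 2.1]{DY}.
\end{rmk}

\section{Non-isomorphism of $q$-Gaussian C$^\ast$-algebras}\label{Sect=NonIso}

To obtain (II) it remains to know that the other algebras in it satisfy AO. This is known from \cite{Shl,Hou,CIW} and \cite{Kuz}, see \cite[Proposition 4.3 and Remark 4.5]{BCKW}. A different approach, through deformations, is in \cite[Theorem A]{Isono}. We give a direct proof.

\begin{prop}\label{Prop=AO}
Let $-1<q<1$. If $q=0$ or $\dim(\RH)<\infty$, then $M_q(\RH)$ has AO with respect to $A_q(\RH)$, in the sense of Definition \ref{Dfn=AO}.
\end{prop}

We first write the Wick formula in a basis. Fix $D\in\mathbb{N}$ and a finite dimensional subspace $\RK\subseteq\RH$ with complexification $K$. Let $E=\bigoplus_{n\le D}K^{\otimes n}\subseteq F$. Since $J$ is a conjugation on each summand, $E$ has an orthonormal basis $(\xi_\alpha)$ of homogeneous tensors with $J\xi_\alpha=\xi_\alpha$. Put
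\[
l_\alpha=l(\xi_\alpha),\qquad C=\prod_{k\ge1}(1-|q|^k)^{-1},\qquad\kappa=C(D+1).
\]
The following lemma is standard, see \cite{Boz,Nou}.

\begin{lem}\label{Lem=Wick}
We have $\sum_\alpha l_\alpha l_\alpha^\ast\le\kappa$, and $W(\xi)=\sum_{\alpha,\beta}\langle\xi,l_\alpha\xi_\beta\rangle_q\,l_\alpha l_\beta^\ast$ for $\xi\in E$.
\end{lem}

\begin{proof}
Sorting $\sigma\in S_{a+b}$ by the set $I=\sigma(\{1,\dots,a\})$ gives $P^{a+b}=QR$, where
\[
Q=P^a\otimes P^b,\qquad R(f_1\otimes\dots\otimes f_{a+b})=\sum_{|I|=a}q^{i(I)}f_I\otimes f_{I^c}.
\]
So for $\xi=f_1\otimes\dots\otimes f_n\in E$ we have
\[
\langle\xi,l_\alpha\xi_\beta\rangle_q=\sum_Iq^{i(I)}\langle f_I,\xi_\alpha\rangle_q\langle f_{I^c},\xi_\beta\rangle_q,
\]
and the formula for $W(\xi)$ is \eqref{Eqn=Wick} expanded in the basis.

The positive operator $Q^{-1/2}P^{a+b}Q^{-1/2}$ is similar to $R$. Its norm is therefore at most
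\[
\Vert R\Vert\le\sum_{|I|=a}|q|^{i(I)}=\prod_{k=1}^a\frac{1-|q|^{b+k}}{1-|q|^k}\le C.
\]
Hence $P^{a+b}\le C\,P^a\otimes P^b$ for all $b$, so that concatenation $H_q^{\otimes a}\otimes F\to F$ has norm at most $C^{1/2}$. The row formed by the $l_\alpha$ of degree $a$ is a restriction of this map, so these $l_\alpha$ satisfy $\sum l_\alpha l_\alpha^\ast\le C$. Now sum over $0\le a\le D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop=AO}]
Let $r(g)\eta=\eta\otimes g$. For $f,g\in H$, relation \eqref{Eqn=Relation} shows that $[l(f)^\ast,r(g)]$ acts on $H_q^{\otimes n}$ as the scalar $q^n\langle g,f\rangle$. Under either hypothesis this commutator is compact. Hence the right creation operators $r_\gamma=Jl_\gamma J$, which commute with each $l_\beta$, commute with each $l_\beta^\ast$ modulo $\cK(F)$.

Let $\cP_D$ be the space of polynomials of degree at most $D$ in the $s(f)$, $f\in\RK$. Let $x\in\cP_D\algotimes\cP_D^{\op}$. Since $\cP_D\Omega\subseteq E$ we can write $x=\sum_{\mu,\nu}x_{\mu\nu}W(\xi_\mu)\otimes W(\xi_\nu)^{\op}$, and then
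\[
\sum_{\mu,\nu}|x_{\mu\nu}|^2=\Vert x(\Omega\otimes\Omega)\Vert^2\le\Vert x\Vert_{\min}^2.
\]
Put $c_{\alpha\beta}^\mu=\langle\xi_\mu,l_\alpha\xi_\beta\rangle_q$. Apply Lemma \ref{Lem=Wick} to $W(\xi_\mu)$ and to $W(\xi_\nu)^{\op}=JW(\xi_\nu)J$, and move $l_\beta^\ast$ past $r_\gamma$. This gives
\[
\theta(x)=\sum_{\alpha,\beta,\gamma,\delta}y_{\alpha\gamma,\beta\delta}\,(l_\alpha r_\gamma)(l_\beta r_\delta)^\ast+\cK(F),\qquad
y_{\alpha\gamma,\beta\delta}=\sum_{\mu,\nu}x_{\mu\nu}\,c^\mu_{\alpha\beta}\,\overline{c^\nu_{\gamma\delta}}.
\]
In other words $\theta(x)=VyV^\ast+\cK(F)$, where $V$ is the row $(l_\alpha r_\gamma)_{\alpha,\gamma}$ and $y$ is a scalar matrix. By Lemma \ref{Lem=Wick} we have $VV^\ast\le\kappa^2$, and for $\xi\in E$,
\[
\sum_{\alpha,\beta}|\langle\xi,l_\alpha\xi_\beta\rangle_q|^2\le\sum_\alpha\Vert l_\alpha^\ast\xi\Vert^2\le\kappa\Vert\xi\Vert^2.
\]
The latter says that the matrix $c$, with columns indexed by $\mu$, has norm at most $\kappa^{1/2}$. So the Hilbert-Schmidt norm of $y$ is at most $\kappa(\sum|x_{\mu\nu}|^2)^{1/2}$. Altogether
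\[
\Vert\theta(x)\Vert\le C^3(D+1)^3\Vert x\Vert_{\min}.
\]
Apply this to $(x^\ast x)^k$, with $2kD$ in place of $D$, to get
\[
\Vert\theta(x)\Vert^{2k}\le C^3(2kD+1)^3\Vert x\Vert_{\min}^{2k}.
\]
Taking $2k$-th roots and letting $k\to\infty$ gives $\Vert\theta(x)\Vert\le\Vert x\Vert_{\min}$. As $\RK$ and $D$ are arbitrary, this holds on $\cA_q(\RH)\algotimes\cA_q(\RH)^{\op}$. It extends to $A_q(\RH)\algotimes A_q(\RH)^{\op}$ by approximating each tensor factor in norm.
\end{proof}

\begin{thm}\label{Thm=NonIso}
Let $\dim(\RH)=\infty$ and $0<|q|<1$. Let $B$ be either $A_0(\RK)$ for a real Hilbert space $\RK$ of any dimension, or $A_{q'}(\mathbb{R}^d)$ with $d\in\mathbb{N}$ and $-1<q'<1$. Then every $\ast$-homomorphism $A_q(\RH)\to B$ is zero. In particular $A_q(\RH)\not\simeq B$.
\end{thm}

\begin{proof}
By Proposition \ref{Prop=AO}, Theorem \ref{Thm=Main} applies to $B$.
\end{proof}

\begin{rmk}
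Theorem \ref{Thm=Main} and Proposition \ref{Prop=AO} recover the dichotomy noted in \cite[Remark 4.5]{BCKW}: AO holds for $M_q(\RH)$ with respect to $A_q(\RH)$ precisely when $q=0$ or $\dim(\RH)<\infty$. The answer is the same if local reflexivity is included in the definition, because $A_q(\RH)$ is exact \cite{KN}.
\end{rmk}

\end{document}
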